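\documentclass{amsart}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The Einstein constraints have no nontrivial potentials]
{The vacuum Einstein constraint equations have no nontrivial potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every nonlinear differential operator which turns arbitrary
functions into solutions of the vacuum Einstein constraint equations is pure
gauge. This holds in every space dimension $n\ge 3$ and for every cosmological
constant. Thus the potentials of linearized gravity have no nonlinear
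counterpart on any background. It follows that most real analytic solutions
escape any countable list of closed formulas, even if the formulas may also
contain arbitrary functions of fewer variables.
\end{abstract}

\maketitle

\section*{INTRODUCTION}
An {\it initial data set} on a domain in $\R^n$ is a pair $z=(g,K)$ consisting
of a Riemannian metric and a symmetric $2$-tensor. It satisfies the {\it vacuum
constraint equations} with cosmological constant $\Lambda$ if
$$
 C(z):=\bigl(R_g-|K|^2+(\tr K)^2-2\Lambda,\ \ \dv K-d\tr K\bigr)=0. \eqno(1)
$$
These are $n+1$ equations for $n(n+1)$ unknowns, so the solutions depend on
arbitrary functions of $n$ variables. The same is true of the constraints
$\dv E=\dv B=0$ of Maxwell's theory. Those are solved by {\it potentials}: one
takes the curls of two arbitrary vector fields. In contrast, the standard
methods for (1) recover a solution from its free data by integrating further
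differential equations (see the survey [8]). It is natural to ask whether this
can be avoided, that is, whether (1) can be solved by a formula in arbitrary
functions and finitely many of their derivatives.

According to Pommaret [19], Wheeler asked this question around 1970 for the
Einstein equations in spacetime, and Pommaret answered it in the negative for
their linearization. For the constraints the linearized answer is positive.
Potentials were found by Beig [2] for transverse traceless tensors and by
Henneaux and Teitelboim [14] for the linearization of (1) at flat space; see
[3], [4], [6], [16] for other constructions, dimensions and backgrounds.
Henneaux and Teitelboim raised the problem of extending their results to the
full theory. Deser and Seminara [11] showed that the duality symmetry found in
[14] does not extend. For the nonlinear equations in Ashtekar's complex
variables, Capovilla, Jacobson and Dell [7] solved all constraints except the
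Gauss law algebraically.

Near flat space, nonlinear potentials are obstructed by the positivity of the
energy of small gravitational waves [5]. This obstruction depends on the
presence of a Killing field [17]. Backgrounds without symmetry admit many
compactly supported deformations [9], [10], and to my knowledge the existence of
potentials near such backgrounds has remained undecided. We show in this note
that {\em every differential operator which maps arbitrary functions to
solutions of $(1)$ is pure gauge}: varying the functions only changes the slice
and the coordinates (theorem 1.2). No covariance is assumed, and there is no
bound on the order of the operator or on the number of functions. We deduce that
{\em the general solution of $(1)$ cannot be written in closed form}, in a
rather broad sense of that term (theorem 1.6). Potentials which obey an
unconstrained evolution equation are excluded as well (remark 2.2). Formulas
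with integral operators are not considered here.

The study of the highest derivatives in a hypothetical formula goes back to
Hilbert's work [15] on underdetermined ordinary equations; see also Rouchon
[20]. Positivity alone is not an obstruction when the independent variables may
be changed. For instance, $dz/dx=(dy/dx)^2$ is solved by $x=\varphi''$,
$y=t\varphi''-\varphi'$, $z=t^2\varphi''-2t\varphi'+2\varphi$, with
$\varphi(t)$ arbitrary. Our main step (lemma 1.4) therefore bounds the number of
derivatives that can be hidden in the gauge. The bound is just good enough to
apply the energy formula of Brill and Deser [5] with an approximate Killing
field, and such a field exists on every background. Theorem 1.6 then follows by
Poincar\'e's count of Taylor coefficients [18], which we combine with a category
argument in a space of power series as in Forstneri\v c [12].

\section{The main result}
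We fix $n\ge3$ and $\Lambda\in\R$. All functions are smooth. Indices are raised
and lowered with $g$, and
$\alpha\odot\beta=\alpha\otimes\beta+\beta\otimes\alpha$. For a pair
$\zeta=(N,X)$ consisting of a function and a vector field put
$$
 G_z\zeta=\bigl(2NK+L_Xg,\ \ \nabla^2N-NZ+L_XK\bigr),              \eqno(2)
$$
where
$Z_{ij}=\Ric_{ij}+(\tr K)K_{ij}-2K_{ik}K^k_j-\frac{2\Lambda}{n-1}g_{ij}$.
If $z$ is induced on a spacelike hypersurface with unit normal $\nu$ in a vacuum
spacetime, then $G_z\zeta$ is the variation of $z$ when the hypersurface is
moved by $N\nu+X$.

Primes will denote derivatives with respect to $z$, and we often drop the
subscript $z$. Thus $G'[\dot z]\zeta$ is the derivative of $G_{z+s\dot z}\zeta$
at $s=0$. We need two classical identities, valid in all dimensions. The first
is the propagation of the constraints, a form of the contracted Bianchi identity
(see [13]). For every $z$,
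$$
 C'G\zeta=M(z,\zeta)\,C(z),                                        \eqno(3)
$$
where $M(z,\zeta)$ is a linear differential operator whose coefficients are
smooth functions of the jets of $z$ and $\zeta$. The second computes the
commutator of two deformations of a hypersurface [21]. If $C(z)=0$ then
$$
\begin{aligned}
 &G'[G\zeta_1]\zeta_2-G'[G\zeta_2]\zeta_1\\
 &\qquad=G\bigl(X_2N_1-X_1N_2,\ [X_2,X_1]+N_2\nabla N_1-N_1\nabla N_2\bigr).
\end{aligned}                                                       \eqno(4)
$$

Let $U$ be an open set in the space $J^k(\R^n,\R^p)$ of $k$-jets. (A jet
includes its base point $x$.) We call a local map $u\colon\R^n\to\R^p$ {\it
admissible} if its $k$-jet $j^ku$ takes values in $U$.

\begin{definition}
A {\it potential operator} is a smooth map $\Phi$ on $U$ such that
$z=\Phi(j^ku)$ is an initial data set satisfying (1) for every admissible $u$.
\end{definition}

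By a {\it linear operator}, respectively a {\it bilinear operator}, we shall
mean a finite sum
$$
 \sum_\alpha p_\alpha(j^lu)\,\partial^\alpha w, \qquad\text{respectively}\qquad
 \sum_{\alpha,\beta}p_{\alpha\beta}(j^lu)
 (\partial^\alpha w_1,\partial^\beta w_2).
$$
Here $w,w_1,w_2$ are $\R^p$-valued functions, $l\ge k$ is arbitrary, and the
coefficients are smooth on the set of $l$-jets lying over $U$. An operator of
negative order is zero. We write $\delta_w$ for the derivative with respect to
$u$ in the direction $w$. For example, $w\mapsto\delta_w\Phi$ is a linear
operator.

Potential operators certainly exist: let $u$ describe a spacelike embedding into
a fixed vacuum spacetime and take the induced data. Infinitesimally there are no
others.

\begin{theorem}
For every potential operator $\Phi$ there is a linear operator
$\zeta(w)=(N(w),X(w))$ such that
$$
 \delta_w\Phi=G_z\,\zeta(w),\qquad z=\Phi(j^ku),
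$$
for all admissible $u$ and all $w$.
\end{theorem}

\begin{proof}
We consider decompositions
$$
 \delta_w\Phi=G\zeta(w)+H(w),\qquad H=(h,\kappa),                  \eqno(5)
$$
where $\zeta$ and $H$ are linear operators, and we wish to achieve $H=0$. We say
that $H$ has {\it weight} $\le m$ if $h$ has order $\le m$ and $\kappa$ has
order $\le m+1$. In this case let $h_\eta$ and $\kappa_\eta$ be their symbols of
degrees $m$ and $m+1$, obtained by replacing $\partial^\alpha$ with
$\eta^\alpha$ in the terms of these orders. The symbols also depend on the jet
of $u$ and on the choice of a component of $w$; we suppress both in the
notation. For a covector $\eta\ne0$ let $E_\eta=\ker\eta$, and let
$\bar h_\eta$, $\bar\kappa_\eta$ be the restrictions of the two symmetric forms
to $E_\eta$.

We have $C'\delta_w\Phi=0$ by definition and $C'G=0$ by (3). Hence $C'H=0$. The
terms of order $m+2$ in this equation give
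$$
 h_\eta(\eta^\sharp,\eta^\sharp)=|\eta|^2\tr h_\eta,\qquad
 \kappa_\eta(\eta^\sharp,\cdot\,)=(\tr\kappa_\eta)\,\eta,
$$
or equivalently
$$
 \tr\bar h_\eta=0,\qquad \tr\bar\kappa_\eta=0,\qquad
 \kappa_\eta(\eta^\sharp,v)=0\quad(v\in E_\eta).                   \eqno(6)
$$
The symbol of degree $m+2$ of the linearized Ricci tensor $\Ric'(h)$ is
$$
 \rho_\eta=\tfrac12\bigl(\eta\odot h_\eta(\eta^\sharp,\cdot\,)
 -|\eta|^2h_\eta-(\tr h_\eta)\,\eta\otimes\eta\bigr).
$$
By (6) it satisfies
$$
 \rho_\eta(\eta^\sharp,\cdot\,)=0,\qquad
 \rho_\eta|_{E_\eta}=-\tfrac12|\eta|^2\,\bar h_\eta.               \eqno(7)
$$

\begin{lemma}
If $\bar h_\eta$ and $\bar\kappa_\eta$ vanish identically, then there is a
decomposition $(5)$ in which $H$ has weight $\le m-1$.
\end{lemma}

\begin{proof}
A symmetric form which vanishes on $E_\eta$ is divisible by $\eta$. Hence
$h_\eta=\eta\odot Y$ and $\kappa_\eta=\eta\odot Y'$ for unique covectors $Y,Y'$
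depending on $\eta\ne0$. The polynomial $(h_\eta)_{ii}=2\eta_iY_i$ vanishes
where $\eta_i=0$, so $Y$ is polynomial in $\eta$. The same holds for $Y'$. By
the last equation in (6), $Y'$ is proportional to $\eta$, and hence $Y'_i$ is
divisible by $\eta_i$. Thus $\kappa_\eta=c\,\eta\otimes\eta$ with a polynomial
$c$.

Both $Y$ and $c$ are homogeneous of degree $m-1$, and their coefficients are
smooth functions of the jet of $u$. Let $\zeta'$ be the linear operator with
symbol $(c,Y^\sharp)$. By (2), $G\zeta'$ has weight $\le m$ and the same symbols
as $H$. It remains to replace $\zeta$ by $\zeta+\zeta'$ and $H$ by $H-G\zeta'$.
\end{proof}

We start with $\zeta=0$ and apply the lemma as long as possible. If the weight
drops to $-2$ then $H=0$ and we are done. Otherwise we reach a decomposition of
weight $\le m$, with $m\ge-1$, such that at some jet
$$
 (\bar h_\eta,\bar\kappa_\eta)\ne0\quad
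 \text{for some $\eta$ and some component of $w$}.                 \eqno(8)
$$
This is an open condition. After increasing $k$ and shrinking $U$ we may assume
that it holds at every jet. We shall derive a contradiction.

\smallskip
{\em The second variation.} Write $H_i=(h_i,\kappa_i)=H(w_i)$ and
$\zeta_i=(N_i,X_i)=\zeta(w_i)$, and introduce the bilinear operators
$$
 S(w_1,w_2)=\delta_{w_1}H(w_2),\qquad A(w_1,w_2)=G'[H_2]\zeta_1.
$$
A superscript $t$ will denote the exchange of $w_1$ and $w_2$. By (5),
$$
 \delta_{w_1}\delta_{w_2}\Phi
 =G'[G\zeta_1]\zeta_2+A^t+G\,\delta_{w_1}\zeta(w_2)+S.
$$
The left side is symmetric in $w_1,w_2$. In view of (4) we obtain
$$
 S-S^t=A-A^t+GF                                                    \eqno(9)
$$
for some bilinear operator $F$. Next, differentiating $C'H_2=0$ in the direction
$w_1$ gives $C''(G\zeta_1+H_1,H_2)+C'S=0$. Differentiating (3) with respect to
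$z$ in the direction $H_2$, with $\zeta=\zeta_1$ held fixed, gives
$C''(G\zeta_1,H_2)+C'A=0$, because $C(z)=0$ and $C'H_2=0$. Therefore
$$
 C''(H_1,H_2)+C'(S-A)=0.                                           \eqno(10)
$$

The operators in (9) have two slots, corresponding to $g$ and $K$. A term with
$a$ derivatives on $w_1$ and $b$ derivatives on $w_2$ has {\it bidegree} $(a,b)$
and {\it order} $a+b$. We give it the {\it weight} $a+b$ in the first slot and
$a+b-1$ in the second. We call it {\it inner} if $a,b\ge m+1$ in the first slot,
or if $a,b\ge m+2$ in the second. Since $\delta_{w_1}$ acts only on the
coefficients of $H(w_2)$, every term of $S$ has $b\le m$ in the first slot and
$b\le m+1$ in the second. So $S$ and $S^t$ have no inner terms.

Write $F=F_0+F_1+F_2$, where $F_1$ consists of the terms with $b\le m-1$, $F_2$
of the remaining terms with $a\le m-1$, and $F_0$ of those with $a,b\ge m$. By
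(2) the terms of $GF_1$ obey the same bounds as those of $S$, and the terms of
$GF_2$ obey the same bounds as those of $S^t$. Thus (9) shows that
$$
 A-A^t+GF_0\quad\text{has no inner terms}.                         \eqno(11)
$$

\begin{lemma}
The operator $\zeta$ has order $\le m+1$, and $F_0$ has order $\le 2m+1$.
\end{lemma}

\begin{proof}
Let $r$ be the least integer $\ge m+1$ such that $\zeta$ has order $\le r$. From
(2),
$$
 A=\bigl(2N_1\kappa_2+L_{X_1}h_2,\ \
 L_{X_1}\kappa_2-N_1\Ric'(h_2)-\Gamma'(h_2)\cdot dN_1+\cdots\bigr).
$$
Here $\Gamma'$ is the linearization of the Christoffel symbols, and the dots
stand for products of $N_1$ with undifferentiated components of $H_2$. Hence $A$
has weight $\le m+r+1$. Its terms of this weight have the bidegrees $(r,m+1)$
and $(r+1,m)$ in the first slot, and $(r,m+2)$ and $(r+1,m+1)$ in the second.

We first show that $F_0$ has order $\le m+r$. Suppose that its order is
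$q\ge m+r+1$; then $q\ge2m+2$. We form symbols by using a covector $\xi$ for
$w_1$ and $\eta$ for $w_2$. For $m\le b\le q-m$ let $(c_b,Y_b^\sharp)$ be the
symbol of the part of $F_0$ of bidegree $(q-b,b)$. The operators $A$ and $A^t$
have no terms of weight $q+1$, so (11) gives
\begin{align*}
 \xi\odot Y_b+\eta\odot Y_{b-1}&=0 &&(m+1\le b\le q-m),\\
 c_b\,\xi\otimes\xi+c_{b-1}\,\xi\odot\eta+c_{b-2}\,\eta\otimes\eta&=0
 &&(m+2\le b\le q-m).
\end{align*}
Let $\xi$ and $\eta$ be linearly independent. The second range of $b$ is not
empty, so all $c_b$ vanish. An equation in the first line implies
$Y_b=\lambda_b\eta$ and $Y_{b-1}=-\lambda_b\xi$ for some number $\lambda_b$.
There are at least two such equations, and comparing consecutive ones we find
that all $\lambda_b$ vanish. Thus $F_0$ has no terms of order $q$, a
contradiction.

It remains to exclude $r\ge m+2$. In that case we can choose a jet and a
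component of $w_1$ for which the symbol $(N_\xi,X_\xi)$ of $\zeta$ of degree $r$
is not identically zero. Choose a component of $w_2$ as in (8), and put
$\alpha=\eta(X_\xi)$. Let $\xi,\eta$ be any nonzero covectors, not necessarily
independent, and let $v\in E_\xi\cap E_\eta$.

In the first slot the bidegree $(r,m+1)$ is inner. There $A$ contributes
$\alpha h_\eta+2N_\xi\kappa_\eta$ and $A^t$ contributes nothing. Since $F_0$ has
order $\le m+r$, the contribution of $GF_0$ has the form
$\xi\odot Y+\eta\odot Y'$. Evaluating on $(v,v)$ we get
$$
 \alpha\,\bar h_\eta(v,v)+2N_\xi\,\bar\kappa_\eta(v,v)=0.          \eqno(12)
$$
In the second slot the bidegree $(r,m+2)$ is inner. There $A$ contributes
$\alpha\kappa_\eta-N_\xi\rho_\eta$, and $GF_0$ contributes a combination of
$\xi\otimes\xi$, $\xi\odot\eta$ and $\eta\otimes\eta$. The operator $A^t$
contributes only when $r=m+2$, and then it gives a combination of $\kappa_\xi$
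and $\rho_\xi$ (taken for the chosen component of $w_1$). We evaluate on
$(v,\xi^\sharp)$. This annihilates the contribution of $GF_0$, and by (6) and
(7) also that of $A^t$. Let $e$ be the orthogonal projection of $\xi^\sharp$
onto $E_\eta$. Using (6) and (7) once more we obtain
$$
 \alpha\,\bar\kappa_\eta(v,e)
 +\tfrac12N_\xi|\eta|^2\,\bar h_\eta(v,e)=0.                       \eqno(13)
$$
Both (12) and (13) hold for all $v\in E_\eta$ orthogonal to $e$.

We use the following elementary fact. If $\beta\ne0$ is a traceless symmetric
form on a Euclidean space, then for all $e$ in an open dense set we have
$\beta(e,e)\ne0$ and $e$ is not an eigenvector of $\beta$. For such $e$ neither
$v\mapsto\beta(v,v)$ nor $v\mapsto\beta(v,e)$ vanishes identically on $e^\perp$.
The linear map $\xi\mapsto e$ is onto $E_\eta$, so this applies for generic
$\xi$.

The polynomial $\Delta(\xi,\eta)=\alpha^2-N_\xi^2|\eta|^2$ is not zero, since
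$|\eta|^2$ is not the square of a linear form. The vanishing of
$(\bar h_\eta,\bar\kappa_\eta)$ is a polynomial condition on $\eta$. Hence we
can fix $\eta$ such that $(\bar h_\eta,\bar\kappa_\eta)\ne0$ and
$\Delta(\cdot\,,\eta)\not\equiv0$, and such that $N_\eta\ne0$ unless the symbol
of $N$ vanishes identically.

If $N_\xi\equiv0$ then $\alpha\ne0$ for generic $\xi$. By the fact above, (12)
gives $\bar h_\eta=0$ and (13) gives $\bar\kappa_\eta=0$, a contradiction.
Otherwise (12) with $\xi=\eta$ shows that $\bar\kappa_\eta=c\,\bar h_\eta$ for a
number $c$, and so $\bar h_\eta\ne0$. For generic $\xi$ the equations (12) and
(13) now give
$$
 \alpha+2cN_\xi=0,\qquad c\,\alpha+\tfrac12N_\xi|\eta|^2=0.
$$
This implies $\Delta(\xi,\eta)=0$, again a contradiction. Hence $r=m+1$.
\end{proof}

By the lemma, $A$, $A^t$ and $GF_0$ have weight $\le2m+2$. Put
$$
 T=S-GF_1-A=S^t+GF_2-A^t+GF_0,
$$
the two expressions being equal by (9). A term of $T$ of weight $>2m+2$ would
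occur both in $S-GF_1$ and in $S^t+GF_2$. It would then have $a,b\le m$ in the
first slot, or $a,b\le m+1$ in the second, which is absurd. Since $C'G=0$, we
conclude from (10) that
$$
 C''(H_1,H_2)+C'T(w_1,w_2)=0,\qquad T\ \text{has weight}\le2m+2.   \eqno(14)
$$

\smallskip
{\em An approximate Killing field.} Fix an admissible $u$ and a point of its
domain. After an affine change of coordinates this point is the origin, and
$g(0)$ equals the Euclidean metric $g_0$. We pair the two components of $C$ with
a function $f$ and a vector field $V$. For compactly supported
$\dot z=(\dot g,\dot K)$, integration by parts gives
$$
 \int\langle(f,V),C'\dot z\rangle\,dv_g
 =\int\bigl(\langle P,\dot g\rangle+\langle Q,\dot K\rangle\bigr)\,dv_g,
$$
where
$$
 P=\nabla^2f-(\tr\nabla^2 f)\,g+P_0,\qquad
 Q=\tfrac12\bigl((\tr W)\,g-W\bigr),\qquad W=L_Vg+4fK,
$$
and $P_0$ is linear in $f$, $V$ and $\nabla V$.

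Choose $V$ with $V(0)=0$ and $L_Vg+4K=O(|x|^2)$. To do so, take
$-2K_{ij}(0)x^i$ as the linear part of $V_j$. Its quadratic part must then solve
$\partial_iV_j+\partial_jV_i=s_{ijk}x^k$ with given constants $s_{ijk}=s_{jik}$,
and a solution is $\frac14(s_{ijk}+s_{jki}-s_{ikj})x^ix^k$. Next let $f-1$ be a
quadratic form. The map $\beta\mapsto\beta-(\tr\beta)g$ is invertible, so we can
choose this form such that $P(0)=0$. We have arranged that
$$
 f(0)=1,\qquad V(0)=0,\qquad P=O(|x|),\qquad Q=O(|x|^2).
$$

Let $\psi\in C_c^\infty(\R^n,\R^p)$ and take
$w_1=w_2=w=\varepsilon^{m+1}\psi(x/\varepsilon)$ in (14). The two slots of
$T(w,w)$ are $O(1)$ and $O(\varepsilon^{-1})$, respectively, and they are
supported where $|x|=O(\varepsilon)$. It follows that
$$
 \int\bigl\langle(f,V),C''(H(w),H(w))\bigr\rangle\,dv_g
 =O(\varepsilon^{n+1}).                                            \eqno(15)
$$

\smallskip
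{\em The energy.} We compute the leading term of the left side of (15). Put
$x=\varepsilon y$. The data
$z^\varepsilon(y)=(g(\varepsilon y),\varepsilon K(\varepsilon y))$ converge to
$(g_0,0)$, smoothly on compact sets. Furthermore,
$H(w)(\varepsilon y)=(\varepsilon h^\varepsilon(y),\kappa^\varepsilon(y))$,
where $H^\varepsilon=(h^\varepsilon,\kappa^\varepsilon)$ converges in
$C_c^\infty$ to a pair $(h^0,\kappa^0)$. This pair is obtained by applying to
$\psi$ the constant coefficient operators whose symbols are $h_\eta$ and
$\kappa_\eta$ at the origin. The constant $\Lambda$ does not enter $C''$, and
the scaling of (1) gives
$$
 C''_z(H(w),H(w))(\varepsilon y)
 =C''_{z^\varepsilon}(H^\varepsilon,H^\varepsilon)(y).
$$
Dividing (15) by $\varepsilon^n$ and letting $\varepsilon\to0$ we get
$$
 I:=\int_{\R^n}\bigl(R''(h^0,h^0)-2|\kappa^0|^2+2(\tr\kappa^0)^2\bigr)\,dy=0,
$$
where the derivatives of the curvature are now taken at $g_0$.

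By (6) we have $R'(h^0)=0$. Hence $\int R''(h^0,h^0)\,dy$ is the second
derivative of $\int R_g\,dv_g$ along $g=g_0+sh^0$ at $s=0$. The first derivative
is $-\int\langle\Ric-\frac12Rg,h^0\rangle\,dv_g$, so the second derivative at
$s=0$ equals $-\int\langle\Ric'(h^0),h^0\rangle\,dy$. Let $\psi$ have a single
nonzero component $\chi$, chosen as in (8). Plancherel's theorem, together with
(6) and (7), yields
$$
 I=-\frac1{(2\pi)^n}\int_{\R^n}
 \Bigl(\tfrac12|\eta|^2|\bar h_\eta|^2+2|\bar\kappa_\eta|^2\Bigr)
 |\widehat\chi(\eta)|^2\,d\eta .
$$
The function $\widehat\chi$ is real analytic and not identically zero, so (8)
gives $I<0$. This contradiction proves the theorem.
\end{proof}

We now allow the formulas to contain further arbitrary elements. Let
$\mathcal A$ be a family of smooth maps from open sets of $\R^d$ to $\R^s$. We
call it {\it thin} if, for every $r$, the vectors
$(\partial^\alpha a(y))_{|\alpha|\le r}$, taken over all $a\in\mathcal A$ and
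all $y$, lie in a countable union of submanifolds of dimension $\le d_r$, where
$d_r=o(r^n)$. Examples are the constants, the harmonic functions of $n$
variables, and the tuples $(a_1(y_1),\ldots,a_s(y_s))$ of arbitrary functions of
$y_i\in\R^{n-1}$. A family remains thin if finitely many derivatives of its
members are adjoined as new components.

\begin{definition}
A {\it closed formula} is an expression
$$
 z=\Phi\bigl(j^ku,\ a(\pi(j^ku))\bigr)                             \eqno(16)
$$
which, wherever it is defined, gives a solution of (1) for every smooth $u$ and
every $a$ in a thin family $\mathcal A$. Here $\Phi$ and $\pi$ are given smooth
maps on open sets. A germ of a solution is {\it produced\/} by the formula if it
is the pullback of such a $z$ by a germ of a diffeomorphism.
\end{definition}

Consider the germs at $0$ of real analytic solutions of (1) with $g(0)=g_0$.
Near the origin the equations (1) can be solved for $\partial_n^2g_{11}$,
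$\partial_nK_{11}$ and $\partial_nK_{in}$ $(i<n)$. We call the other $n^2-1$
components of $(g-g_0,K)$ the {\it free components}. By the
Cauchy--Kovalevskaya theorem our germs correspond bijectively to the tuples of
convergent power series which consist of the free components and of the
restrictions of $g_{11}-1$, $\partial_ng_{11}$, $K_{11}$ and $K_{in}$ $(i<n)$ to
$\{x^n=0\}$. The only condition is that the series for the components of $g-g_0$
have no constant term. For $t>0$ let $\mathcal D^t$ be the Banach space of those
tuples for which the norm $\sum|c_\alpha|\,t^{|\alpha|}$, summed over all their
coefficients, is finite. We identify each tuple with its germ. Every real
analytic germ with $g(0)=g_0$ belongs to some $\mathcal D^t$.

\begin{theorem}
Let $t>0$, and let a countable collection of closed formulas be given. The germs
in $\mathcal D^t$ which are produced by one of these formulas form a set of the
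first category in $\mathcal D^t$.
\end{theorem}

\begin{proof}
It suffices to treat one formula. For a germ of a pair of symmetric tensors let
$\tau_r$ denote the list of Taylor coefficients of degrees $1,\ldots,r$ of its
free components. It lies in a vector space $\mathcal B_r$ with
$$
 \dim\mathcal B_r=(n^2-1)\Bigl(\binom{n+r}{n}-1\Bigr).
$$
Let $z$ be given by (16), and let $\varphi$ be a germ of a diffeomorphism with
$\varphi(0)=x$. By the chain rule,
$$
 \tau_r(\varphi^*z)=\Psi(x,\hat\varphi,\hat u,\hat a),
$$
where $\Psi$ is a smooth map on an open subset of a Euclidean space. Here
$\hat\varphi$ lists the derivatives of $\varphi$ at $0$ of orders
$1,\ldots,r+1$, the vector $\hat u$ lists those of $u$ at $x$ of order
$\le r+k$, and $\hat a$ lists those of $a$ at $y=\pi(j^ku(x))$ of order $\le r$.
We restrict $\hat a$ to one of the countably many submanifolds in the definition
of a thin family, and we estimate the rank of $\Psi$ at a point which comes from
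actual maps $\varphi$, $u$ and $a\in\mathcal A$.

Let $\mathcal G\subset\mathcal B_r$ consist of the vectors
$\tau_r(G_{\varphi^*z}\zeta)$, where $\zeta$ is an arbitrary germ. Such a vector
depends only on the $(r+2)$-jet of $\zeta$, so
$\dim\mathcal G\le(n+1)\binom{n+r+2}{n}$. A variation of $\hat\varphi$ changes
$\varphi^*z$ by a Lie derivative, and hence the partial derivatives of $\Psi$ in
$\hat\varphi$ lie in $\mathcal G$.

For fixed $a$ the expression (16) is a potential operator. By theorem 1.2 and
the naturality of $G$, every variation of $u$ changes $\Psi$ by an element of
$\mathcal G$. Under such variations $\hat u$ moves in an arbitrary direction.
The vector $\hat a$ moves only because $y$ does, so its velocity lies in a fixed
space of dimension $\le d$. Adding the directions of $x$ and of the submanifold,
we see that the rank is at most
$$
 (n+1)\binom{n+r+2}{n}+d+n+d_r=\bigl(n+1+o(1)\bigr)\frac{r^n}{n!}.
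$$
Since $n^2-1>n+1$ for $n\ge3$, this is less than $\dim\mathcal B_r$ when $r$ is
large.

Fix such an $r$. For every germ produced by the formula, $\tau_r$ is then a
critical value of one of countably many smooth maps. By Sard's theorem these
values form a countable union of compact sets of measure zero. The map
$\tau_r\colon\mathcal D^t\to\mathcal B_r$ is linear, continuous and onto, hence
open. The preimage of each of these compact sets is therefore closed and nowhere
dense.
\end{proof}

\section{Remarks and open problems}
\begin{remark}
The case $K=0$ is a statement in Riemannian geometry. Suppose that a
differential operator maps arbitrary functions to metrics of a given constant
scalar curvature in dimension $n\ge3$. Along any smooth family $u_s$ of
admissible functions, theorem 1.2 gives $\partial_sg_s=L_{X_s}g_s$. The flow of
$-X_s$ shows that, locally and for nearby $s$, all these metrics are isometric.
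\end{remark}

\begin{remark}
In Wheeler's question one may let the potentials satisfy a field equation of
their own, as the Hertz potentials of electromagnetism do. Let $v(t,x)$ be
subject to a real analytic system in Cauchy--Kovalevskaya form, linear or not.
Suppose that a differential expression in $v$ is a vacuum Lorentzian metric,
with $\{t=0\}$ spacelike, for every analytic solution whose jets lie in a given
open set. Using the system to eliminate the higher time derivatives, we can
write the data induced on $\{t=0\}$ as a differential expression in the Cauchy
data of $v$. The jets of these Cauchy data are unconstrained, so this expression
is a potential operator. By theorem 1.2 it is pure gauge.
\end{remark}

\begin{remark}
The Lorentzian signature is essential. For Riemannian Ricci-flat metrics the
terms quadratic in $K$ in (1) change sign, and the theorem fails for $n=3$.
Indeed, Ashtekar, Jacobson and Smolin [1] showed that any three pointwise
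independent divergence-free vector fields determine the initial data of a
half-flat metric, and one may take the curls of three arbitrary vector fields
for them. The resulting data depend on six functions of three variables, of
which only four are gauge.
\end{remark}

\begin{problem}
The construction in remark 2.3 yields only half-flat metrics. Can the general
solution of the constraints be given by a closed formula in Riemannian
signature, or for holomorphic metrics?
\end{problem}

\begin{problem}
Does theorem 1.6 remain true if the formulas may also contain finitely many
integrations along coordinate lines?
\end{problem}

\begin{problem}
Do the Einstein--Maxwell constraints have potentials which are not pure gauge,
near a solution with a nonvanishing electromagnetic field?
\end{problem}

\begin{thebibliography}{21}

\bibitem{1} A.\ Ashtekar, T.\ Jacobson and L.\ Smolin,
A new characterization of half-flat solutions to Einstein's equation,
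Comm.\ Math.\ Phys.\ {\bf 115} (1988), 631--648.

\bibitem{2} R.\ Beig,
TT-tensors and conformally flat structures on 3-manifolds,
Banach Center Publ.\ {\bf 41} (1997), 109--118.

\bibitem{3} R.\ Beig and P.\ T.\ Chru\'sciel,
Shielding linearised gravity, arXiv:1701.00486.

\bibitem{4} R.\ Beig and P.\ T.\ Chru\'sciel,
On linearised vacuum constraint equations on Einstein manifolds,
arXiv:2002.01174.

\bibitem{5} D.\ Brill and S.\ Deser,
Variational methods and positive energy in general relativity,
Ann.\ Physics {\bf 50} (1968), 548--570.

\bibitem{6} C.\ Bunster, M.\ Henneaux and S.\ H\"ortner,
Twisted self-duality for linearized gravity in $D$ dimensions, arXiv:1306.1092.

\bibitem{7} R.\ Capovilla, T.\ Jacobson and J.\ Dell,
General relativity without the metric,
Phys.\ Rev.\ Lett.\ {\bf 63} (1989), 2325--2328.

\bibitem{8} A.\ Carlotto,
The general relativistic constraint equations,
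Living Rev.\ Relativ.\ {\bf 24} (2021), article 2.

\bibitem{9} P.\ T.\ Chru\'sciel and E.\ Delay,
On mapping properties of the general relativistic constraints operator in
weighted function spaces, with applications,
M\'em.\ Soc.\ Math.\ Fr.\ {\bf 94} (2003).

\bibitem{10} J.\ Corvino and R.\ Schoen,
On the asymptotics for the vacuum Einstein constraint equations,
J.\ Differential Geom.\ {\bf 73} (2006), 185--217.

\bibitem{11} S.\ Deser and D.\ Seminara,
Free spin 2 duality invariance cannot be extended to general relativity,
Phys.\ Rev.\ D {\bf 71} (2005), 081502.

\bibitem{12} F.\ Forstneri\v c,
Most real analytic Cauchy-Riemann manifolds are nonalgebraizable,
Manuscripta Math.\ {\bf 115} (2004), 489--494.

\bibitem{13} S.\ Frittelli,
Note on the propagation of the constraints in standard $3+1$ general relativity,
Phys.\ Rev.\ D {\bf 55} (1997), 5992--5996.

\bibitem{14} M.\ Henneaux and C.\ Teitelboim,
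Duality in linearized gravity, Phys.\ Rev.\ D {\bf 71} (2005), 024018.

\bibitem{15} D.\ Hilbert,
\"Uber den Begriff der Klasse von Differentialgleichungen,
Math.\ Ann.\ {\bf 73} (1912), 95--108.

\bibitem{16} B.\ Julia, J.\ Levie and S.\ Ray,
Gravitational duality near de Sitter space, arXiv:hep-th/0507262.

\bibitem{17} V.\ Moncrief,
Spacetime symmetries and linearization stability of the Einstein equations.\
I, II, J.\ Math.\ Phys.\ {\bf 16} (1975), 493--498; {\bf 17} (1976), 1893--1902.

\bibitem{18} H.\ Poincar\'e,
Les fonctions analytiques de deux variables et la repr\'esentation conforme,
Rend.\ Circ.\ Mat.\ Palermo {\bf 23} (1907), 185--220.

\bibitem{19} J.-F.\ Pommaret,
Differential algebra and mathematical physics, arXiv:1707.09763.

\bibitem{20} P.\ Rouchon,
Necessary condition and genericity of dynamic feedback linearization,
J.\ Math.\ Systems Estim.\ Control {\bf 4} (1994).

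\bibitem{21} C.\ Teitelboim,
How commutators of constraints reflect the spacetime structure,
Ann.\ Physics {\bf 79} (1973), 542--557.

\end{thebibliography}

\end{document}
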